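\documentclass[10pt, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Irrep}{\operatorname{Irrep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Sharp Tensor Quasi-Randomness and Growth at All Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Sellke \cite{tqr} characterized the finite groups in which tensor products of representations of Plancherel measure $\Omega(1)$ contain every irreducible: the size $c$ of the smallest non-trivial conjugacy class must be large. We find the optimal dependence of constants in both directions. An absolute number of factors of measure greater than $\frac1{c+1}$ always suffices, while measure $e^{-O(c)}$ never does. The first statement follows from a product theorem valid in every finite group and at every scale: tensor squaring multiplies the measure of a projectively faithful representation by a fixed power of $c+1$, until the measure is large.
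\end{abstract}

\section{Introduction}

Gowers \cite{gowers} showed that dense subsets of a finite group multiply to cover it precisely when the group has no small non-trivial representation. Sellke \cite{tqr} found a dual theorem, in which subsets become representations and density becomes Plancherel measure. Throughout, $G$ is a non-trivial finite group, and $G$-representations are complex, finite-dimensional and non-zero. We write $c(G)$ for the least size of a conjugacy class other than $\{e\}$.

\begin{defn}
The Plancherel measure of $V$ is $M_G(V)=\frac1{|G|}\sum_{\lambda\in V}\dim(\lambda)^2$, where the sum is over the distinct irreducible constituents of $V$. We say $V$ \emph{covers} $\Irrep(G)$ if $M_G(V)=1$. We say $V$ is \emph{projectively faithful} if no $g\neq e$ acts on it as a scalar.
\end{defn}

When $c(G)>1$ the center of $G$ is trivial, so projectively faithful just means faithful. The condition is necessary for any tensor power of $V$ to cover.

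\begin{thm}[\cite{tqr}]\label{thm:old}
Up to dependence of constants, $c(G)$ is large if and only if $V_1\otimes V_2\otimes V_3$ covers $\Irrep(G)$ whenever all $M_G(V_i)=\Omega(1)$. For fixed $m\geq3$, this is also equivalent to having $M_G(V^{\otimes m})>\frac12$ whenever $M_G(V)=\Omega(1)$.
\end{thm}

Such groups are called \emph{tensor quasi-random}; \cite{tqr} also describes them by their normal subgroups. The proof there gives covering above measure $c(G)^{-1/6}$. In the other direction it produces non-covering representations whose measure may be doubly exponentially small in $c(G)$. Our first result gives the best possible bounds for any large fixed number of factors. From here on all implicit constants are absolute.

\begin{thm}\label{thm:sharp}
There is an absolute constant $m_0$ such that the following hold for every $G$ and every $m\geq m_0$.
\begin{enumerate}
\item\label{it:cover} If $M_G(V_i)>\frac1{c(G)+1}$ for $1\leq i\leq m$, then $V_1\otimes\dots\otimes V_m$ covers $\Irrep(G)$.
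\item\label{it:noncover} There is a $V$ with $M_G(V)\geq m^{-O(c(G))}$ and $M_G(V^{\otimes m})\leq\frac12$.
\end{enumerate}
Both bounds are sharp for groups with $c(G)$ arbitrarily large. Assertion \ref{it:cover} becomes false if $>$ is replaced by $\geq$, and assertion \ref{it:noncover} becomes false if $m^{-O(c(G))}$ is replaced by $e^{-c(G)/20}$.
\end{thm}

With $m$ factors, the H\"older argument behind Theorem~\ref{thm:old} stops at measure about $c(G)^{-1+2/m}$. It is also noted in \cite{tqr} that the method does not appear to give growth for small representations. Our main result gives such growth, with no lower bound on the measure.

\begin{thm}\label{thm:growth}
There is an absolute constant $\varepsilon>0$ with the following property. Let $V,W$ be $G$-representations with $W$ projectively faithful, and let $\delta=\min(M_G(V),M_G(W))$. Then
\[M_G(V\otimes W)\geq\delta\cdot\min\big(c(G)+1,\ 1/\delta\big)^{\varepsilon}.\]
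\end{thm}

The rate is optimal apart from the value of $\varepsilon$. Indeed, a Frobenius group $G=\F_p\rtimes C_k$ has $c(G)=k$, and its irreducibles of degree $k$ satisfy $M_G(V)=k/p$ and $M_G(V\otimes V)\leq k^2/p$.

\begin{cor}\label{cor:cover}
There is an absolute constant $C$ such that the following holds. If $V_1,\dots,V_m$ are projectively faithful, all $M_G(V_i)\geq(c(G)+1)^{-u}$, and $m\geq C^{u+1}$, then $V_1\otimes\dots\otimes V_m$ covers $\Irrep(G)$.
\end{cor}

Intervals of characters of a cyclic group show that a bound uniform in $G$ must be exponential in $u$. We do not compute $\varepsilon$ or $m_0$. However $m_0\geq4$, because for three factors the correct threshold has order $c(G)^{-1/3}$ (Proposition~\ref{prop:three}).

Earlier growth results concern special families. Larsen, Shalev and Tiep \cite{LST} treat groups of Lie type, and Kleshchev, Larsen and Tiep \cite{KLT} treat small representations of symmetric groups. In those settings they obtain faster growth than is possible in general. For $G=\F_q\rtimes H$ with $H\leq\F_q^\times$, our statements become sum-product estimates. There Theorem~\ref{thm:sharp}(\ref{it:cover}) corresponds to a theorem of Glibichuk and Rudnev \cite{GR}, and Corollary~\ref{cor:cover} to the bound of Cochrane and Cipra \cite{CC} for Waring's problem. Mar\'oti and Skresanov \cite{MS} extended the latter to irreducible linear groups, with constants depending on the dimension.

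The proof of Theorem~\ref{thm:growth} has three parts. In Section~\ref{sec:spectrum}, slow tensor growth yields a conjugation-invariant subset of $G$ with slow growth. In Section~\ref{sec:orbits} we show that a small orbit of characters of a minimal normal subgroup forces a small conjugacy class. In Section~\ref{sec:normal} we show that, when $c(G)$ is large, our subset nearly contains a minimal normal subgroup. For this we deform the subset to a subgroup by Ar\i kan's polarization process \cite{arikan,NT}, controlling its doubling with the fibring inequality of Gowers, Green, Manners and Tao \cite{GGMT}. Large conjugacy classes create gaps in the possible entropies, which the process cannot cross. The proof depends on the classification of finite simple groups.

\subsection{Preliminaries}

We abbreviate $M=M_G$ and $c=c(G)$, and use counting measure for inner products and norms on $\mathbb C^G$. Let $I_V\subseteq\mathbb C^G$ be the span of the matrix coefficients of $V$. Then $\dim I_V=M(V)|G|$ and $\overline{I_V}=I_{V^*}$. The span $I_VI_W$ of pointwise products is $I_{V\otimes W}$. We normalize the reduced character of \cite{tqr} as
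\[\phi_V=\frac1{M(V)|G|}\sum_{\lambda\in V}\dim(\lambda)\chi^\lambda,\qquad \phi_V(e)=1.\]
Schur orthogonality gives the first identity below. The second is a special case, and the inequality follows by Cauchy--Schwarz. For $f\in I_V$,
\begin{equation}\label{eq:kernel}
\langle f,\phi_V\rangle=\frac{f(e)}{M(V)},\qquad |\phi_V|_2^2=\frac1{M(V)},\qquad |f|_2^2\geq\frac{|f(e)|^2}{M(V)}.
\end{equation}

A function is \emph{positive definite} if it has the form $\langle\rho(g)v,v\rangle$ with $\rho$ unitary. Such functions include $\phi_V$. They are preserved by sums, products and complex conjugation, and by orthogonal projection to $I_V$ or $I_V^\perp$. If $f$ is positive definite, $f(e)=1$ and $L\trianglelefteq G$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:pd}
\Big|\sum_x a_xf(x)\Big|^2\leq\sum_{x,y}\overline{a_x}a_yf(x^{-1}y),\qquad\quad\Big|\sum_{y\in L}f(gy)\Big|\leq\sum_{y\in L}f(y).
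\end{equation}

A subset of a group is \emph{normal} if it is invariant under conjugation. We use the following facts on non-abelian finite simple groups $E$. Standard data on these groups and their representations can be found in \cite[Chapter 5]{KL}.
\begin{itemize}
\item[(S1)] There is an absolute $C_0$ such that normal subsets with $\prod_i|B_i|\geq|E|^{C_0}$ satisfy $B_1\cdots B_j=E$. This is due to Mar\'oti and Pyber \cite{MP}, extending Liebeck and Shalev \cite{LS}.
\item[(S2)] A primitive permutation group of degree $s$ not containing $A_s$ has order at most $4^s$ \cite{PS}.
\item[(S3)] Let $d(E)$ be the least degree of a non-trivial complex irreducible representation of $E$. If a normal subgroup of $G$ is a central product of $r$ quasisimple covers of $E$, then $c\leq r\,d(E)^{O(1)}$.
\end{itemize}
For (S3), take an element of one factor lying over a $3$-cycle if $E$ is alternating. If $E$ has Lie type and rank $\rho$ over $\F_q$, take one lying over a long root element, or over any non-identity element if $\rho$ is bounded. Its class size, the Schur multiplier and $|\Out E|$ are all $q^{O(\rho)}$, while $d(E)\geq q^{\Omega(\rho)}$ by \cite{LaSe}. The finitely many other groups are absorbed in the constant.

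Very slow growth is excluded by a form of Kneser's theorem.

\begin{lem}\label{lem:kneser}
If $W$ is projectively faithful, then $M(V\otimes W)\geq\min\big(1,M(V)+\frac12M(W)\big)$.
\end{lem}

\begin{proof}
Mirandola and Z\'emor \cite[Theorem 3.3]{MZ} show that non-zero subspaces $B,B'\subseteq\mathbb C^G$ satisfy $\dim BB'\geq\dim B+\dim B'-\dim\mathcal A$, where $\mathcal A=\{f:fBB'\subseteq BB'\}$. Let $\mathcal A$ be this algebra for the product $I_{V\otimes W}$. It is unital and invariant under left and right translations, so it consists of the functions on $G/N$ for some $N\trianglelefteq G$. If $N=\{e\}$, then $I_{V\otimes W}$ is a non-zero translation-invariant ideal, so it equals $\mathbb C^G$.

Otherwise take $B=\mathcal AI_V$ and $B'=\mathcal AI_W$, whose product is $I_{V\otimes W}$. Since $N$ does not act on $W$ by scalars, the restriction of $I_W$ to each coset of $N$ has dimension at least $2$. Hence $\dim B'\geq2\dim\mathcal A$, and $\dim I_{V\otimes W}\geq\dim B+\frac12\dim B'$.
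\end{proof}

\section{Covering $\Irrep(G)$ with Three Factors}

We begin by tightening the H\"older argument of \cite{tqr}, and showing that the resulting exponent is optimal. The example is the classical elliptic quadric.

\begin{prop}\label{prop:three}
If $M(V_i)\geq(c+1)^{-1/3}$ for $i=1,2,3$, then $V_1\otimes V_2\otimes V_3$ covers $\Irrep(G)$. There are groups with $c$ arbitrarily large in which covering fails for three irreducibles of measure $\Omega(c^{-1/3})$.
\end{prop}

\begin{proof}
By \eqref{eq:kernel}, $\sum_{g\neq e}|\phi_{V_i}(g)|^2\leq(c+1)^{1/3}-1<c^{1/3}$. As $\phi_{V_3}$ is a class function, $|\phi_{V_3}(g)|<c^{-1/3}$ for $g\neq e$. So $f=\phi_{V_1}\phi_{V_2}\phi_{V_3}$ satisfies $\sum_{g\neq e}|f(g)|<1=f(e)$. Thus $\langle f,\chi^\lambda\rangle\neq0$ for every $\lambda$, which proves covering.

Now let $q$ be an odd prime power and $U=\{x\in\F_{q^4}:x^{q^2+1}\in\F_q^\times\}$, a cyclic group of order $(q^2+1)(q-1)$. Suppose $w,1+w\in U$. Then the norm and trace of $w$ to $\F_{q^2}$ both lie in $\F_q$. So $w\in\F_{q^2}$, its trace is $2w$, and hence $w\in\F_q$. Therefore any three elements of $U$ with sum zero are proportional over $\F_q$.

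The index $2$ subgroup $H$ of $U$ contains $\F_q^\times$, so $0\notin H+H+(U\setminus H)$. Let $G=\F_{q^4}\rtimes H$, for which $c=|H|\sim q^3/2$. Identifying $\F_{q^4}$ with its dual, the orbits $H$ and $U\setminus H$ give irreducibles $\lambda,\mu$ of measure $|H|/q^4\sim\frac1{2q}$. The product $\lambda\otimes\lambda\otimes\mu$ has no non-zero invariant vector.
\end{proof}

\section{From Slow Tensor Growth to Normal Subsets}\label{sec:spectrum}

Here we show that when $V\otimes W$ is small, the set on which both reduced characters are large grows slowly. We use Tao's non-commutative Balog--Szemer\'edi--Gowers theorem \cite[Section 5]{tao} in the following form. Suppose $K\geq2$, $S=S^{-1}$, and $x^{-1}y=z^{-1}w$ has at least $|S|^3/K$ solutions in $S$. Then there are $B=B^{-1}$ and $g\in G$ with $|S\cap gB|\geq K^{-O(1)}|S|$ and $|B^j|\leq K^{O(j)}|S|$ for all $j\geq1$. This controls only part of $S$. To control all of it we construct a majorant, as in the large sieve.

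\begin{lem}\label{lem:spectrum}
Suppose $M(V),M(W)\geq\delta$ and $M(V\otimes W)\leq K\delta$, where $K\geq2$. Let
\[S=\Big\{g:\ |\phi_V(g)|^2\geq\tfrac1{4K}\ \text{ and }\ |\phi_W(g)|^2\geq\tfrac1{4K}\Big\}.\]
Then $S$ is normal and symmetric, $e\in S$, $|S|\geq\frac1{2K\delta}$, and $|S^j|\leq K^{O(j)}|S|$ for all $j\geq1$.
\end{lem}

\begin{proof}
By \eqref{eq:kernel}, $\sum_g|\phi_V(g)\phi_W(g)|^2\geq\frac1{K\delta}$. The terms outside $S$ contribute at most $\frac1{4K}(|\phi_V|_2^2+|\phi_W|_2^2)\leq\frac1{2K\delta}$. This gives the bound on $|S|$.

Let $r(g)$ count the pairs $x,y\in S$ with $x^{-1}y=g$. Applying \eqref{eq:pd} to $|\phi_V|^2$ gives $\sum_g r(g)|\phi_V(g)|^2\geq(|S|/4K)^2$. Since $\sum_g|\phi_V(g)|^4\leq1/\delta$, Cauchy--Schwarz yields $\sum_g r(g)^2\geq|S|^3/(512K^5)$. We therefore obtain $B$ and $A=S\cap gB$ as above, with $\delta|A|\geq K^{-O(1)}$.

For $y\in A$ choose $|a_y|=1$ with $a_y\phi_W(y)=|\phi_W(y)|$, and set
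\[f(g)=\frac1{|A|}\sum_{x,y\in A,\ x^{-1}y=g}\overline{a_x}a_y.\]
Then $f$ is positive definite, is supported on $A^{-1}A\subseteq B^2$, and has $f(e)=1$. By \eqref{eq:kernel} and \eqref{eq:pd}, its projection $f_1$ to $I_{W^*}$ satisfies
\[f_1(e)=M(W)\sum_gf(g)\phi_W(g)\geq\frac{\delta|A|}{4K}\geq K^{-O(1)}.\]
Let $\eta=\phi_{V\otimes W}$. For $u\in I_V$ we have $u\overline{f_1}\in I_{V\otimes W}$, so $\langle u,f_1\eta\rangle=u(e)f_1(e)/M(V\otimes W)$. This says that the projection of $f_1\eta$ to $I_V$ is $\kappa\phi_V$, where
\[\kappa=f_1(e)M(V)/M(V\otimes W)\geq K^{-O(1)}.\]
Consequently $f\eta-\kappa\phi_V=(f-f_1)\eta+(f_1\eta-\kappa\phi_V)$ is positive definite.

Let $F\subseteq S$ be maximal such that $x^{-1}y\notin B^2$ for distinct $x,y\in F$. Choosing $|b_y|=1$ with $b_y\phi_V(y)=|\phi_V(y)|$, we find
\[\frac{|F|^2}{4K}\leq\sum_{x,y\in F}\overline{b_x}b_y\phi_V(x^{-1}y)\leq\frac1\kappa\sum_{x,y\in F}\overline{b_x}b_y(f\eta)(x^{-1}y)=\frac{|F|}\kappa.\]
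So $|F|\leq K^{O(1)}$, and $S\subseteq FB^2$ by maximality. A normal set commutes with every set, so $S^j\subseteq F^jB^{2j}$ by induction.
\end{proof}

\section{Orbits on a Minimal Normal Subgroup and its Dual}\label{sec:orbits}

The hypothesis on $c$ concerns orbits of elements, but we also need to control orbits of characters. A modular representation and its dual can have different orbit sizes, so this needs an argument. In this section modules are finite-dimensional over $\overline\F_p$. For a projective representation $U$ of a finite group $H$, let $\ell_H(U)$ be the least size of an orbit on the lines of $U$. Note that $\ell_H(U\otimes U')\leq\ell_H(U)\ell_H(U')$.

We start with two lemmas. The first is proved in the Appendix.

\begin{lem}\label{lem:simple}
Let $E\leq PGL(U)$ be a finite, irreducible, non-abelian simple group with normalizer $\widehat E$, and let $n=\dim U$. Then:
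\begin{enumerate}
\item $[\widehat E:E]\leq n^{O(1)}$.
\item $\ell_E(U^{\otimes4})\leq n^{O(1)}\ell_E\big((U^*)^{\otimes4}\big)$.
\item If $E$ is alternating, then $\ell_E(U^{\otimes4})\leq n^{O(1)}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:subdirect}
Let $Y_i$ be non-zero modules for finite groups $\Gamma_i$, and let $\Gamma=\Gamma_1\times\dots\times\Gamma_s$ act on $Y=\bigotimes_iY_i$. Then $\prod_i\ell_{\Gamma_i}(Y_i)\leq\ell_\Gamma(Y)^2$.
\end{lem}

\begin{proof}
Let $J$ be the stabilizer of a line $\langle y\rangle$. Let $P_i$ and $Q_i$ be the projections to $\Gamma_i$ of $J\cap\Gamma_1\cdots\Gamma_i$ and $J\cap\Gamma_i\cdots\Gamma_s$. Then $\prod_i|P_i|=\prod_i|Q_i|=|J|$, so $\prod_i[\Gamma_i:P_i\cap Q_i]\leq[\Gamma:J]^2$. Given $a,b\in P_i\cap Q_i$, lift $a$ to the first intersection and $b$ to the second. The commutator of the lifts is $[a,b]\in\Gamma_i$, and it fixes $y$. So the derived subgroup of $P_i\cap Q_i$ has a non-zero fixed space in $Y$, hence in $Y_i$. The group $P_i\cap Q_i$ acts on this space through an abelian quotient, so it fixes a line.
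\end{proof}

\begin{thm}\label{thm:orbits}
If $U$ is an irreducible module for a finite group $H$, then $\ell_H(U)\leq\ell_H(U^*)^{O(1)}$.
\end{thm}

\begin{proof}
Let $\langle x\rangle\subseteq U^*$ have an orbit of size $t=\ell_H(U^*)$. The translates of $x$ span $U^*$, so $n=\dim U\leq t$. Suppose $U$ is induced from a primitive module $U_0$ for a subgroup $J$. Some translate of $x$ is non-zero on $U_0$, so $\ell_J(U_0^*)\leq t$, while $\ell_H(U)\leq n\,\ell_J(U_0)$. We may therefore assume that $U$ is primitive.

Any non-zero $y\in U^{\otimes4}$ contracts with some $h_1x\otimes h_2x\otimes h_3x$ to a non-zero vector of $U$. Hence $\ell_H(U)\leq t^3\ell_H(U^{\otimes4})$, and it suffices to show that $\ell_H(U^{\otimes4})\leq t^{O(1)}$.

Fix a chief series $1=N_0<\dots<N_l=H$. By primitivity, $U|_{N_j}$ is a multiple of a single irreducible $T_j$. By Clifford theory each $T_j$ extends to a projective representation of $H$, and projectively
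\[U\cong U^{(1)}\otimes\dots\otimes U^{(l)},\qquad U^{(j)}=\operatorname{Hom}_{N_{j-1}}(T_{j-1},T_j).\]
Here $N_{j-1}$ acts on $U^{(j)}$ by scalars and $N_j$ acts irreducibly. We discard the factors of dimension $1$.

\emph{Abelian chief factors.} Suppose $N_j/N_{j-1}$ is abelian of exponent $r$, and let $R$ be its image in $PGL(U^{(j)})$. By irreducibility, the commutator form on $R$ is non-degenerate. Choose $a,b\in\F_r$ with $a^2+b^2=-1$. Then
\[\{(u,\ v,\ au+bv,\ bu-av):u,v\in R\}\]
is an $H$-invariant Lagrangian subspace of $R^4$. Its preimage is an abelian group whose eigenspaces in the Heisenberg representation $(U^{(j)})^{\otimes4}$ are lines. These lines are permuted by $H$, so $\ell_H((U^{(j)})^{\otimes4})\leq(\dim U^{(j)})^4$.

\emph{Non-abelian chief factors.} Let $(E_i)_{i\in\cI}$ list the simple direct factors of all the remaining chief factors. The corresponding modules $U^{(j)}$ split into tensor factors $U_i$, with $E_i\leq PGL(U_i)$ irreducible. The group $H$ permutes these tensor factors, and the stabilizer of $i$ acts on $U_i$ through $\widehat E_i$. Note that $|\cI|\leq\log_2n$.

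Put $\ell_i=\ell_{E_i}(U_i^{\otimes4})$ and $U_\cJ=\bigotimes_{i\in\cJ}U_i$. For one $i$ in each $H$-orbit, choose an $\widehat E_i$-orbit of at most $\ell_i[\widehat E_i:E_i]$ lines in $U_i^{\otimes4}$, and transport it by $H$ to the other indices. Taking tensor products of these lines and using Lemma~\ref{lem:simple}(1), we get
\begin{equation}\label{eq:pure}
\ell_H(U_\cJ^{\otimes4})\leq n^{O(1)}\prod_{i\in\cJ}\ell_i\qquad\text{for every $H$-invariant }\cJ\subseteq\cI.
\end{equation}
Let $H_0$ be the kernel of the action on $\cI$. From now on let $\cJ$ consist of the indices coming from chief factors with $N_j\leq H_0N_{j-1}$.

The groups $E_i$ with $i\notin\cJ$ occur, with multiplicity, among the composition factors of $H/H_0\leq\operatorname{Sym}(\cI)$. In a permutation group of degree $s$ with $o$ orbits, the composition factors that are neither cyclic nor alternating have orders with product at most $16^{s-o}$. This follows from (S2) for primitive groups, and in general by induction, using the image and kernel of the action on an orbit or block system. Together with Lemma~\ref{lem:simple}(3), it gives $\prod_{i\notin\cJ}\ell_i\leq n^{O(1)}$. So, writing $U=U_\cJ\otimes U'$, we have shown that $\ell_H((U')^{\otimes4})\leq n^{O(1)}$.

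Contract a suitable $h_1x\otimes\dots\otimes h_4x$ against a vector of $(U')^{\otimes4}$ attaining this bound. We obtain
\begin{equation}\label{eq:dualsmall}
\ell_H\big((U_\cJ^*)^{\otimes4}\big)\leq t^4n^{O(1)}.
\end{equation}
We claim that the image of $H$ in $PGL(U_\cJ)$ contains $\prod_{i\in\cJ}E_i$. Let $H_1$ be the last term of the derived series of $H_0$. As $\Out(E_i)$ is solvable, $H_1$ maps into $\prod_{i\in\cJ}E_i$. For each relevant $j$, the subgroup $H_1\cap N_j$ maps onto $N_j/N_{j-1}$ and acts by scalars on all later $U^{(j')}$. So the maps $H_1\to E_i$ are surjective with distinct kernels, which proves the claim.

Apply Lemma~\ref{lem:subdirect} to the universal covers of these $E_i$. With \eqref{eq:dualsmall} and Lemma~\ref{lem:simple}(2), it gives $\prod_{i\in\cJ}\ell_i\leq t^{O(1)}$. Now \eqref{eq:pure} yields $\ell_H(U^{\otimes4})\leq t^{O(1)}$.
\end{proof}

\begin{cor}\label{cor:dual}
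Let $L$ be a minimal normal subgroup of $G$, and let $\theta\neq1$ be an irreducible complex character of $L$ with $t$ conjugates under $G$. Then $t\,\theta(1)^2\geq c^{\Omega(1)}$.
\end{cor}

\begin{proof}
Suppose $L=E^r$ is non-abelian and $\theta$ is non-trivial on exactly $s$ factors. Then $t\,\theta(1)^2\geq\frac rsd(E)^{2s}\geq r\,d(E)$, and (S3) applies.

Otherwise $L$ is an irreducible $\F_pG$-module, and we view $\theta$ as a linear functional. Its conjugates span the dual of $L$. So an irreducible submodule $U\subseteq L\otimes\overline\F_p$ has $\ell_G(U^*)\leq t$. Theorem~\ref{thm:orbits} gives a line $\langle v\rangle\subseteq U$ with an orbit of size $t^{O(1)}$. Choose a conjugate $\theta'$ with $\theta'(v)\neq0$. Any element fixing both $\langle v\rangle$ and $\theta'$ fixes $v$. Fixed spaces commute with extension of scalars, so a subgroup of index $t^{O(1)}$ centralizes a non-identity element of $L$.
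\end{proof}

\section{Normal Subsets when all Conjugacy Classes are Large}\label{sec:normal}

In this section we prove the following.

\begin{prop}\label{prop:normal}
Let $S\neq\{e\}$ be a symmetric normal subset of $G$ containing $e$. Suppose $K\geq2$ and $|S^j|\leq K^j|S|$ for all $j\geq1$. Then either $c\leq K^{O(1)}$, or some minimal normal subgroup $L$ satisfies $|SL|\leq K^{O(1)}|S|$.
\end{prop}

Throughout the proof we assume that $\log c/\log K$ exceeds a sufficiently large absolute constant. For any $N\trianglelefteq G$, counting in cosets gives
\begin{equation}\label{eq:cosets}
|S|\leq|SN/N|\,|S^2\cap N|,\qquad |SN/N|\,|S^j\cap N|\leq|S^{j+1}|.
\end{equation}
Hence $|S^j\cap N|\leq K^{j+1}|S^2\cap N|$. Choose $N\trianglelefteq G$ minimal subject to $T:=S^2\cap N\neq\{e\}$. Then $T$ generates $N$, $|T|>c$, and $|T^j|\leq K^{3j}|T|$ for all $j$. A normal set containing $e$ is either $\{e\}$ or has more than $c$ elements. Therefore
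\begin{equation}\label{eq:avoid}
T^j\cap N_1=\{e\}\qquad\text{whenever $N_1\trianglelefteq G$, $N_1<N$ and $K^{2j+1}\leq c$.}
\end{equation}
We will show that $N$ is a minimal normal subgroup of $G$ and that $|T|\geq K^{-O(1)}|N|$. By \eqref{eq:cosets} with $j=2$, this proves Proposition~\ref{prop:normal} with $L=N$.

\subsection{The abelian case}

Let $G$ act by automorphisms on a finite abelian group $A$, written additively. We use natural logarithms for entropy $\HH$ and mutual information $\II$.

\begin{defn}
An \emph{ensemble} $\cX$ is a random probability measure $\mu$ on $A$ whose law is $G$-invariant. A \emph{sample} $X$ is obtained by drawing $\mu$ and then drawing a point from $\mu$. Different samples use independent random measures, and all entropies are conditioned on these measures. We set $h(\cX)=\HH(X)$, the expected entropy of $\mu$.

Given samples $X,Y$ of $\cX,\cY$, the ensemble $\cX+\cY$ is the law of $X+Y$ given the two measures. The ensemble $\cX\wedge\cY$ is the law of $X$ given the two measures and the value of $X+Y$.
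\end{defn}

For uniform measures on subgroups these operations are sum and intersection, up to translation. In general the chain rule gives
\begin{equation}\label{eq:chain}
h(\cX+\cY)+h(\cX\wedge\cY)=h(\cX)+h(\cY).
\end{equation}
Write $\cX^+=\cX+\cX$ and $\cX^-=\cX\wedge\cX$. The \emph{doubling} of $\cX$ is $D(\cX)=\II(X:X+X')$, where $X'$ is a second sample. Thus $h(\cX^\pm)=h(\cX)\pm D(\cX)$. The first part of the next lemma is the fibring inequality of \cite{GGMT}, and the second uses the inequality of Kaimanovich and Vershik \cite{KV}.

\begin{lem}\label{lem:fibring}
For any ensembles $\cX,\cY$:
\begin{enumerate}
\item $D(\cX+\cY)+D(\cX\wedge\cY)\leq D(\cX)+D(\cY)$.
\item $|h(\cY\wedge\cX^\pm)-h(\cY\wedge\cX)|\leq D(\cX)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma=X+X'+Y+Y'$. Then
\[\HH(\Sigma)+\HH(X+X'\mid X+Y,X'+Y')\leq\HH(\Sigma)+\HH(X+X'\mid\Sigma)=\HH(X+X')+\HH(Y+Y').\]
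Subtracting \eqref{eq:chain} gives the first part. For the second, data processing gives
\begin{align*}
h(\cY+\cX^+)-h(\cY+\cX)&=\II(X':Y+X+X')\in[0,D(\cX)],\\
h(\cY+\cX)-h(\cY+\cX^-)&=\II(Y+X:X+X')\in[0,D(\cX)].
\end{align*}
Now apply \eqref{eq:chain}.
\end{proof}

Large orbits forbid an interval of entropies at each end of the range.

\begin{lem}\label{lem:gap}
Let $k>1$, and write $h=h(\cX)$, $D=D(\cX)$ and $\Delta=\log|A|-h$.
\begin{enumerate}
\item If all orbits on $A\setminus\{0\}$ have size at least $k$ and $h\leq\frac1{20}\log k$, then $h\leq2D+5$.
\item If all orbits on non-trivial characters of $A$ have size at least $k$ and $\Delta+1\leq\frac18\log k$, then $\Delta\leq2D+3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X,X'$ be samples, drawn from $\mu,\mu'$.

For the first part put $R=k^{1/5}$. Let $\beta$ be the indicator of $\mu(X)<1/R$, and define $\beta'$ similarly. Markov's inequality gives $\mathbb P(\beta=1)\leq h/\log R\leq\frac14$. Let $F_\mu$ be the set of non-zero differences between points of $\mu$-mass at least $1/R$. The function $\pi(a)=\mathbb P(a\in F_\mu)$ is $G$-invariant and has sum at most $R^2$. So $\pi\leq R^2/k$, and
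\[\mathbb P(F_\mu\cap F_{\mu'}\neq\emptyset)\leq\sum_a\pi(a)^2\leq R^4/k.\]
We have $h-D=\HH(X\mid X+X')\leq\log4+\HH(X\mid X+X',\beta,\beta')$, and we split the last term according to $\beta,\beta'$. By independence, the event $\beta'=1$ contributes at most $\frac14\HH(X\mid\beta)\leq h/4$. The same holds for $\beta=1$, since $X$ and $X'$ determine each other given their sum. When $\beta=\beta'=0$, the variable $X$ takes at most $R$ values, and it is determined by $X+X'$ unless $F_\mu$ meets $F_{\mu'}$. This case contributes at most $R^4\log R/k\leq1$. Hence $h-D\leq h/2+\log4+1$.

For the second part put $R=k^{1/2}$, and let $\beta$ now be the indicator of $|A|\mu(X)>R$. The variable $\log(|A|\mu(X))$ has mean $\Delta$, and its negative part has mean at most $1$. So again $\mathbb P(\beta=1)\leq\frac14$. We have
\[\Delta-D\leq\log|A|-\HH(X+X'\mid\beta,\beta').\]
The event $\beta'=1$ contributes at most $\frac14(\log|A|-\HH(X\mid\beta))\leq\frac14(\Delta+1)$ to the right side, and so does $\beta=1$.

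It remains to treat $\beta=\beta'=0$. Let $p=\mathbb P(\beta=0\mid\mu)$, and let $\nu$ be the law of $X$ given $\mu$ and $\beta=0$. Put $w(\xi)=\mathbb E\big[p\,|\widehat\nu(\xi)|^2\big]$ for each character $\xi$. Since $|A|\nu\leq R/p$, Parseval gives $\sum_\xi w(\xi)\leq R$. By invariance, $w(\xi)\leq R/k$ for $\xi\neq1$. Relative entropy is at most $\chi^2$-divergence, so $\log|A|-\HH(\nu*\nu')\leq\sum_{\xi\neq1}|\widehat\nu(\xi)|^2|\widehat{\nu'}(\xi)|^2$. This case therefore contributes at most $\sum_{\xi\neq1}w(\xi)^2\leq R^2/k=1$. Hence $\Delta-D\leq\frac12(\Delta+1)+1$.
\end{proof}

\begin{lem}\label{lem:path}
Suppose $d>0$ and $D(\cX_0)\leq d/2$. Then there are a $G$-invariant subgroup $B\leq A$ and a sequence $\cX_{t+1}\in\{\cX_t^+,\cX_t^-\}$ such that $D(\cX_t)\leq d$ for all $t$, and some subsequence converges in law to an ensemble of uniform measures on cosets of $B$.
\end{lem}

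\begin{proof}
Choose the signs independently and uniformly. Then $h(\cX_t)$ is a bounded martingale with increments $\pm D(\cX_t)$, so $D(\cX_t)\to0$ almost surely. By Lemma~\ref{lem:fibring}, $D(\cX_t)$ is a non-negative supermartingale, so it stays at most $d$ with probability at least $\frac12$. Fix an outcome with both properties.

By compactness, a subsequence converges in law to an ensemble of doubling $0$. By continuity, $\HH(\mu*\mu')=\HH(\mu)$ for all $\mu,\mu'$ in its support. Strict concavity of entropy shows that $\mu$ is invariant under the subgroup $B_{\mu'}$ generated by differences of points in the support of $\mu'$. Thus each $\mu$ is uniform on a coset of $B_\mu$, and $B_{\mu'}\leq B_\mu$. All these subgroups therefore coincide, and the common subgroup is $G$-invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal} when $N$ is abelian]
Take $A=N$, let $\cX_0$ be the non-random uniform measure on $T$, and put $d=12\log K$. Then $D(\cX_0)\leq d/2$, so Lemma~\ref{lem:path} provides $(\cX_t)$ and $B$.

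Let $\cY$ be any ensemble with $D(\cY)\leq d$, and put $a_t=h(\cY\wedge\cX_t)$. Lemma~\ref{lem:fibring} gives $|a_{t+1}-a_t|\leq d$ and $D(\cY\wedge\cX_t)\leq2d$. By Lemma~\ref{lem:gap}, $a_t$ avoids the interval $(4d+5,\frac1{20}\log c]$, whose length exceeds $d$. So the whole sequence lies on one side of this interval. Along our subsequence, \eqref{eq:chain} shows that $a_t\to\HH(Y\mid Y\bmod B)$.

First take $\cY=\cX_0$. Then $a_0\geq\log|T|-d$ lies above the interval, so the limit is positive. Two distinct elements of $T$ are therefore congruent modulo $B$, and \eqref{eq:avoid} forces $B=N$.

Next suppose that $0<N_1<N$ is $G$-invariant, and take $\cY$ uniform on $N_1$. Then $a_0=0$ by \eqref{eq:avoid}, while the limit is $\log|N_1|>\log c$. This is impossible, so $N$ is a minimal normal subgroup.

Corollary~\ref{cor:dual} now lets us apply the second part of Lemma~\ref{lem:gap} with $k=c^{\Omega(1)}$. The sequence $\log|N|-h(\cX_t)$ has steps of size at most $d$, avoids $(2d+3,\frac18\log k-1]$, and has a subsequence tending to $0$. Hence its first term $\log(|N|/|T|)$ is at most $2d+3$.
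\end{proof}

\subsection{The non-abelian case}

\begin{lem}\label{lem:count}
There is an absolute $s\geq1$ such that $\sum_{y\in E\setminus\{e\}}|y^E|^{-s}\leq1$ for every non-abelian finite simple group $E$.
\end{lem}

\begin{proof}
As $E$ is generated by two elements, some class has size at least $|E|^{1/2}$. Let $B=\{y:|y^E|\leq R\}$, and suppose $B\neq\{e\}$. By (S1), $B^j=E$ for some $j=O(\log|E|/\log|B|)$. Class size is submultiplicative, so $R^j\geq|E|^{1/2}$. Thus $|B|\leq R^{O(1)}$, and summing over dyadic ranges of class sizes gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal} when $N$ is non-abelian]
For $x\in T$ and $y\in N$ we have $[x,y]\in T^2$. If $N'<N$, then \eqref{eq:avoid} would make $T$ central in $N=\langle T\rangle$. So $N$ is perfect. For the same reason, $T$ centralizes each proper $G$-normal subgroup of $N$. Writing $Z=Z(N)$, it follows that $\overline N=N/Z\cong E^r$ is a non-abelian chief factor of $G$, and that $N$ is a central product of $r$ quasisimple groups. By \eqref{eq:avoid}, $T$ maps injectively to its image $\overline T$. Hence $|\overline T^j|\leq K^{3j}|\overline T|$ for all $j$.

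Let $\Lambda=\log|\overline N|$. Choose $x\in\overline T$ with the largest $\overline N$-class, and let $w$ be the logarithm of the size of this class. Put $j=\lceil C_1\Lambda/w\rceil$, where $C_1=\max(8,2C_0)$. Take $j$ independent random $G$-conjugates of $x$. The product of their $\overline N$-classes lies in $\overline T^j$.

In each coordinate this is a product of $j$ classes of $E$. Their logarithmic sizes are independent, lie in $[0,\log|E|]$, and have mean $w/r$. The sum has mean at least $C_1\log|E|$, so by Chebyshev's inequality it is at least $C_0\log|E|$ with probability at least $\frac12$. By (S1), $\overline T^j$ therefore contains a coset of $E^I$ for some set $I$ of at least $r/2$ coordinates. So $E^I\subseteq\overline T^{2j}$.

The $G$-translates of $I^c$ cover each coordinate equally often, and $\overline T$ is $G$-invariant. Shearer's inequality \cite{CGFS} then shows that the projection of $\overline T$ to $E^{I^c}$ has size at least $|\overline T|^{1-|I|/r}$. Therefore
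\[K^{3(2j+1)}|\overline T|\geq|\overline TE^I|\geq|\overline T|\cdot\big(|\overline N|/|\overline T|\big)^{|I|/r},\]
which gives
\begin{equation}\label{eq:deficit}
\Lambda-\log|\overline T|=O\Big(\frac\Lambda w\log K\Big).
\end{equation}
On the other hand, Lemma~\ref{lem:count} gives, for each $\sigma\geq0$,
\begin{equation}\label{eq:rankin}
|\overline T|\leq e^{(s+\sigma)w}\sum_{y\in\overline N}|y^{\overline N}|^{-s-\sigma}\leq e^{(s+\sigma)w}(1+2^{-\sigma})^r.
\end{equation}

Suppose first that $w\leq\Lambda/4s$. Taking $\sigma=0$ gives $\log|\overline T|\leq\Lambda/2$, so $w=O(\log K)$ by \eqref{eq:deficit}. The action of $E$ on a non-trivial class shows that $d(E)\leq e^w\leq K^{O(1)}$. Taking $\sigma=\log_2r$ gives $\log|\overline T|=O(\log(2r)\log K)$. Commutators show that $\overline T^2$ contains a non-identity element of each simple factor. So, with $i=\lceil\sqrt r\rceil$,
\[(\sqrt r/2)^i\leq\binom ri\leq|\overline T^{2i}|\leq K^{6i}|\overline T|.\]
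Taking $i$-th roots gives $r\leq K^{O(1)}$. Now (S3) gives $c\leq K^{O(1)}$, contrary to our assumption.

Hence $w>\Lambda/4s$. Then $j=O(1)$, and \eqref{eq:deficit} gives $|T|\geq K^{-O(1)}|\overline N|$. It remains to show that $Z=\{e\}$. Let $P\leq N$ be the preimage of a simple factor indexed by $I$. The set $Y=T^{2j}\cap P$ maps onto that factor, and $T^{6j}\cap Z=\{e\}$ by \eqref{eq:avoid}. So $Y$ is closed under multiplication, and $P=Y\times Z$. The quasisimple factor $P'$ of $N$ is therefore simple. So are its conjugates, and thus $Z=\{e\}$.
\end{proof}

\section{Proofs of Growth and Covering}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We may assume that $V\otimes W$ does not cover. Put $K=(M(V\otimes W)/\delta)^2$. By Lemma~\ref{lem:kneser}, $K\geq9/4$. It suffices to show that $\min(c,1/\delta)\leq K^{O(1)}$.

Let $S$ be given by Lemma~\ref{lem:spectrum}. If $S=\{e\}$, then $1/\delta\leq2K$ and we are done. Otherwise suppose, for contradiction, that $\log c/\log K$ exceeds a large absolute constant. Proposition~\ref{prop:normal} gives a minimal normal subgroup $L$ with $|SL|\leq K^{O(1)}|S|$. So $S$ has density at least $K^{-O(1)}$ in some coset of $L$. The second inequality of \eqref{eq:pd}, applied to $|\phi_V|^2$, yields
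\[\mathbb E_{y\in L}|\phi_V(y)|^2\geq K^{-O(1)}.\]
Let $\lambda$ be an irreducible on which $L$ acts non-trivially. By Clifford's theorem, $\chi^\lambda|_L$ is a multiple of the sum of the $t$ conjugates of some $\theta\neq1$. Corollary~\ref{cor:dual} then gives
\begin{equation}\label{eq:clifford}
\mathbb E_{y\in L}|\phi_\lambda(y)|^2=\frac1{t\,\theta(1)^2}\leq c^{-\Omega(1)}.
\end{equation}
Now $\phi_V$ is the convex combination of the $\phi_\lambda$, $\lambda\in V$, with weights $M(\lambda)/M(V)$. By convexity, the last two displays show that the fixed space $V_0=V^L$ satisfies $M(V_0)\geq K^{-O(1)}\delta$.

Since $W$ is faithful, \eqref{eq:clifford} holds for some $\lambda\in W$. By \eqref{eq:pd}, the same bound holds on every coset of $L$. As $\phi_{V_0}$ is constant on these cosets, \eqref{eq:kernel} gives
\[\frac1{K\delta}\leq\frac1{M(V\otimes W)}\leq|\phi_{V_0}\phi_\lambda|_2^2\leq\frac{c^{-\Omega(1)}}{M(V_0)}\leq\frac{c^{-\Omega(1)}K^{O(1)}}\delta.\]
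Thus $c\leq K^{O(1)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover} and Theorem~\ref{thm:sharp}, assertion \ref{it:cover}]
Tensoring with any representation preserves both projective faithfulness and covering. Put $u_0=u$ and $u_{i+1}=u_i-\varepsilon\min(1,u_i)$. By Theorem~\ref{thm:growth} and induction, a product of $2^i$ of our representations has measure at least $(c+1)^{-u_i}$. For some $i=O(u+1)$ we have $u_i\leq\frac13$, and then three such products cover by Proposition~\ref{prop:three}. This proves the corollary.

Suppose $M(V)>\frac1{c+1}$, and let $N\trianglelefteq G$ consist of the elements acting on $V$ as scalars. Then $|\phi_V|=1$ on $N$, so $|N|\leq1/M(V)<c+1$. Hence $N=\{e\}$, and the corollary applies with $u=1$.
\end{proof}

\section{Remaining Proofs for Theorem~\ref{thm:sharp}}

Here we construct non-covering representations and verify sharpness. As in \cite{tqr}, the two sources of non-covering are small normal subgroups and characters of abelian normal subgroups.

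\begin{lem}\label{lem:smallnormal}
If a conjugacy class $\mathcal C$ of size $k$ generates a non-abelian subgroup $N$, then $G$ has a non-trivial normal subgroup of order $e^{O(k)}$.
\end{lem}

\begin{proof}
Let $Z=Z(N)$, and let $P/Z$ be a chief factor of $G$ with $P\leq N$. For $x\in\mathcal C$, the subgroup $[P,x]$ is normal in $P$, so it depends only on the $P$-orbit of $x$. These orbits have a common size $b$. The product of the at most $k/b$ subgroups $[P,x]$ is normal in $G$, and it is non-trivial because $P\not\leq Z$. So it suffices to show that $|[P,x]|\leq e^{O(b)}$.

Suppose $P/Z$ is an elementary abelian $p$-group, and write $b=p^a$. Then $P$ has class at most $2$, and the map
\[(u,v)\mapsto[[u,x],v]=[u,v]^{-1}[u^x,v]\in Z\]
is a homomorphism in each variable. It is trivial if $u\in C_P(x)$. It is also trivial if $v\in C_P(x)$, since then $[u^x,v]=[u,v]^x=[u,v]$. Its values therefore generate a subgroup $Y\leq Z$ of order at most $p^{a^2}$. Modulo $Y$, the map $u\mapsto[u,x]$ is a homomorphism with at most $b$ values. Hence $|[P,x]|\leq b^{1+\log_2b}$.

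Otherwise $P'$ is a central product of quasisimple covers of a simple group $E$, each of order at most $|E|^2$. Suppose $x$ fails to centralize exactly $r$ of them, so that $|[P,x]|\leq|E|^{2r}$. Let $\kappa\geq2$ be the minimum of $|E|^{1/2}$ and the indices $[E:C_E(\alpha)]$ for $1\neq\alpha\in\Aut E$. Computing the centralizer of $x$ in $P/Z$, one cycle of simple factors at a time, gives $b\geq\kappa^r\geq r\kappa$. Finally, $\log|E|=O(\kappa)$. For $E=A_d$ this holds because $\kappa=\Omega(d^2)$, and for other $E$ it follows from (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, assertion \ref{it:noncover}]
Let $\mathcal C$ be a non-trivial class of size $c$, and let $N=\langle\mathcal C\rangle$. If $N$ is non-abelian, take the regular representation of the quotient by the subgroup in Lemma~\ref{lem:smallnormal}.

If $N$ is abelian, let $X$ be the set of characters $\theta$ of $N$ with $|\arg\theta(x)|\leq\frac\pi{3m}$ for all $x\in\mathcal C$. This set is $G$-invariant, and it has density at least $(6m)^{-c}$ by the pigeonhole principle. The irreducibles lying over a $G$-invariant set of characters have Plancherel measure equal to the density of that set. So $V=\Ind_N^G\bigoplus_{\theta\in X}\theta$ has $M(V)\geq(6m)^{-c}$. Fix $x\in\mathcal C$, of order $d\geq2$. Every character of $N$ in $V^{\otimes m}$ has $|\arg\theta(x)|\leq\pi/3$, so $M(V^{\otimes m})\leq(2\lfloor d/6\rfloor+1)/d\leq\frac12$.
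\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, sharpness]
For $q\geq3$, the group $\F_q\rtimes\F_q^\times$ has $c=q-1$. Its linear characters have total measure $1/q=1/(c+1)$ and are closed under tensor product. So assertion \ref{it:cover} is sharp.

For assertion \ref{it:noncover}, let $k$ be large and odd. Let $G=A\rtimes S_k$, where $A\subseteq\F_2^k$ consists of the vectors of even weight. Then $c=k$, and $A$ is isomorphic to its dual as an $S_k$-module. All representations of $G$ are self-dual, since $G$ is the Weyl group of type $D_k$. Suppose $M(V)\geq e^{-k/20}$. We show that a bounded power of $V$ covers.

The characters of $A$ occurring in $V$ have density at least $M(V)$. By Hoeffding's inequality and invariance, they include all vectors of some weight in $[k/3,2k/3]$. Sums of two such vectors give every even weight up to $2k/3$, so $V^{\otimes4}$ contains all characters of $A$.

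Next let $U=(V\otimes V)^A$, a representation of $S_k$. The function $\Phi(gA)=\sum_{a\in A}|\phi_V(ga)|^2$ lies in $I_U$. It satisfies $0\leq\Phi\leq\Phi(e)$ and $\Phi(e)\geq1$. So \eqref{eq:kernel} gives
\[1/M_{S_k}(U)\leq|\Phi/\Phi(e)|_2^2\leq\sum_{g\in S_k}\Phi(g)=1/M(V).\]
As $S_k$ has at most $2^k$ irreducibles, $U$ contains some $\lambda$ with $\log\dim\lambda=\Omega(k\log k)$. By \cite{sellke20}, $\lambda^{\otimes t}$ covers $\Irrep(S_k)$ for some $t=O(k\log k/\log\dim\lambda)=O(1)$. Then $V^{\otimes(2t+4)}$ contains every constituent of $\mathbb C[G/A]\otimes V^{\otimes4}=\Ind_A^G(V^{\otimes4}|_A)$, so it covers $\Irrep(G)$. Enlarging $m_0$ if necessary finishes the proof.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:simple}}

Lift $U$ to an irreducible module for a quasisimple cover $Q$ of $E$. The group $\widehat E$ embeds in the stabilizer of $U$ in $\Aut E$. Since $n\geq2$, we may ignore finitely many $E$, including the sporadic groups and those with exceptional multipliers.

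Part 2 holds if $|E|\leq n^{O(1)}$. It also holds if $U^*\cong U^\sigma$ for some $\sigma\in\Aut Q$. Such a $\sigma$ exists whenever every element of $Q$ is sent to its inverse by some automorphism. Indeed, if $\beta$ is the Brauer character of $U$, then $\sum_{\sigma}\beta^\sigma$ is real, so $\overline\beta$ is one of its terms by linear independence.

\emph{Alternating groups.} Here $E=A_d$ with $d=O(n)$, and part 1 is clear. Take $Q=2.A_d$. By Schur's description of the classes of $2.S_d$, the two lifts of $g\in A_d$ are conjugate in $2.S_d$ unless $g$ has odd order. In the latter case exactly one lift has odd order. Either way, each lift is $2.S_d$-conjugate to its inverse. So $U^*\cong U^\sigma$, where $\sigma$ is trivial or a transposition. As $\sigma$ centralizes $2.A_{d-2}$, this subgroup has a non-zero fixed vector in $U\otimes U$. Its index is less than $d^2$, which proves parts 2 and 3.

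\emph{Lie type in characteristic $p$.} Let $E$ have rank $\rho$, so that $\rho\leq n$. The dual of the simple module $L(\lambda)$ is $L(-w_0\lambda)$, and $-w_0$ is induced by an automorphism of $Q$. This proves part 2. The cyclic group of field automorphisms has index $O(\rho)$ in $\Out E$. Suppose a subgroup of order $f$ in this cyclic group fixes $U$. It permutes the positions of the non-trivial factors in Steinberg's tensor product decomposition of $U$, with orbits of length at least $f/3$. So $n\geq2^{f/3}$, which proves part 1.

\emph{Lie type in another characteristic.} Let $E$ have rank $\rho$ over $\F_q$. Then $n\geq q^{\Omega(\rho)}$ by \cite{LaSe}. This proves part 1, and also part 2 when $\rho$ is bounded. So let $E$ be classical of large rank.

In $SL_d(q)$ and $SU_d(q)$, the inverse transpose of $g$ is conjugate to $g^{-1}$ under $GL_d(q)$ and $GU_d(q)$ respectively. Every element of a symplectic or orthogonal group of large rank is a product of two involutory similitudes \cite{won,gow,EN}, so it is inverted by a similitude. This handles every case except when $q$ and $p$ are odd, $Q=\Spin(Y)$ for a quadratic space $Y$, and the involution $z$ in the kernel of $Q\to\Omega(Y)$ acts as $-1$. We show that then $|E|\leq n^{O(1)}$.

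Let $f(d)$ be the least dimension of a non-zero $\Spin(Y)$-module on which $z$ acts as $-1$, over all non-degenerate $Y$ of dimension $d$ over $\F_q$. For $d\geq9$, write $Y$ as the orthogonal sum of a hyperbolic plane and $Y'$. The stabilizer of a singular line has abelian unipotent radical isomorphic to $Y'$. Its conjugates generate $\Spin(Y)$, so it has a non-trivial eigencharacter on our module. This character corresponds to a non-zero $v\in Y'$, whose orbit under $\Spin(Y')$ has size at least $q^{d-4}$. The eigenspace is preserved by $\Spin(Y'')$ for a non-degenerate $Y''\subseteq Y'\cap v^\perp$ of dimension $d-4$, and this subgroup contains $z$. Hence $f(d)\geq q^{d-4}f(d-4)$. It follows that $n\geq q^{\Omega(d^2)}\geq|E|^{\Omega(1)}$, as required. \qed

\end{document}
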